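\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist,xspace,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\OTSP}{\ensuremath{\mathsf{OTSP}}\xspace}
\newcommand{\PCO}{\ensuremath{\mathsf{PC^{OTSP}}}\xspace}
\newcommand{\OPT}{\ensuremath{\mathsf{OPT}}\xspace}
\newcommand{\Diam}{\mathsf{Diam}}
\newcommand{\waste}{\mathsf{waste}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Ordered TSP in Doubling Metrics Has a QPTAS but No PTAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In doubling metrics, TSP, Steiner forest and prize collecting TSP all have polynomial-time approximation schemes (PTAS's), obtained by refining the quasi-polynomial dynamic program of [Talwar STOC 2004]. We show that such a refinement is not always possible, even for a basic variant of TSP. In the ordered TSP, the tour must pass through a given sequence of terminals in order. Assuming the Exponential Time Hypothesis, there are absolute constants $\eps_0,\alpha>0$ such that, for every large enough constant $k$, this problem has no $(1+\eps_0)$-approximation in time $2^{(\log n)^{\alpha k}}$ in doubling dimension $k$. We also give a $(1+\eps)$-approximation in time $2^{(k\log n/\eps)^{O(k)}}$, even for the prize collecting version. Hence, the quasi-polynomial running time is optimal up to the constant in the top exponent.

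Our reduction places a copy of one NP-hard instance at many distance scales. All scales send their signals through the same wires, where the signals mostly cancel, while the losses caused by a negative instance add up.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study the ordered traveling salesman problem (\OTSP) and its prize collecting version (\PCO). The input is a finite metric space together with a sequence of points called \emph{terminals}. A tour has to pass through the terminals in the given order. In \OTSP, it must visit all other points as well. In \PCO, it may skip a point by paying a penalty. With a single terminal, these problems are TSP and the rooted prize collecting TSP.

\head{Ordered TSP in General Metrics.}
B\"ockenhauer et al.~\cite{BHKK06} gave a constant approximation for \OTSP, and the ratio was later improved to $\frac32+\frac1e$~\cite{AMN24,BFMS25}. Alimi et al.~\cite{AMR25} studied \PCO and the prize collecting multi-path TSP. For the prize collecting TSP itself, the ratio $1.599$ of Blauth et al.~\cite{BKN23} was recently lowered to $1.556$ by Li~\cite{Li26}. All these problems contain metric TSP, and so they are APX-hard.

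\head{Approximation Schemes in Doubling Metrics.}
Arora~\cite{Aro98} and Mitchell~\cite{Mit99} gave PTAS's for Euclidean TSP. Talwar~\cite{Tal04} carried Arora's dynamic program over to metrics of bounded doubling dimension, where it gives a quasi-polynomial-time approximation scheme (QPTAS). Bartal et al.~\cite{BGK16} turned this into a PTAS for TSP by decomposing the input into sparse instances. Their framework was extended to TSP with neighborhoods~\cite{CJ16}, to Steiner forest~\cite{CHJ16}, and by Chan, Jiang and Jiang~\cite{CJJ17} to the prize collecting TSP and Steiner tree problems. Talwar's method also gives QPTAS's for capacitated clustering~\cite{CA20}, capacitated vehicle routing~\cite{JS23} and deadline TSP~\cite{RS24}. In the Euclidean setting, a PTAS for capacitated vehicle routing was found recently~\cite{FGMRS26}.

This line of work raises a general question. When Talwar's dynamic program gives a QPTAS for a TSP-like problem, is the quasi-polynomial running time always an artifact of the method?

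\head{Known Lower Bounds.}
TSP is APX-hard when the dimension is logarithmic~\cite{Tre00}, and in fixed dimension there are tight bounds on how the running time of a PTAS depends on $\eps$~\cite{KNW21}. Neither result addresses the question above. APX-hardness cannot address it either, because an APX-hard problem has no QPTAS unless NP has quasi-polynomial algorithms. We know of no earlier routing or network design problem that, in constant doubling dimension, was shown to have a QPTAS and no PTAS.

\head{Our Contributions.}
We answer the question in the negative, under the Exponential Time Hypothesis (ETH). Below, $n$ is the number of points plus the number of terminals.

\begin{theorem}
\label{thm:lower}
There are absolute constants $\eps_0,\alpha,k_0>0$ with the following property. Assuming ETH, for every fixed $k\ge k_0$, no algorithm running in time $2^{(\log n)^{\alpha k}}$ gives a $(1+\eps_0)$-approximation for \OTSP in metrics of doubling dimension at most $k$. In particular, there is no PTAS.
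\end{theorem}

The same holds for randomized algorithms under randomized ETH. Our second result shows that this bound has the right form.

\begin{theorem}
\label{thm:upper}
For every $0<\eps<1$, a randomized algorithm running in time $2^{(k\log n/\eps)^{O(k)}}$ finds, with constant probability, a $(1+\eps)$-approximation for \PCO in metrics of doubling dimension at most $k$.
\end{theorem}

Thus, for small fixed $\eps$ and large fixed $k$, the complexity of both problems is $2^{(\log n)^{\Theta(k)}}$, whereas it is polynomial when there is one terminal~\cite{BGK16,CJJ17}.

The lower bound extends to two other routing problems. In the \emph{multi-path TSP}, we are given pairs of points, and we seek one walk for each pair such that the walks together visit all points. In the \emph{preemptive stacker crane problem}~\cite{AK88}, a vehicle that holds one object at a time must bring each object from its source to its destination, and may put objects down on the way. In both, the total length is minimized.

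\begin{corollary}
\label{cor:others}
Theorem~\ref{thm:lower} also holds for the multi-path TSP and for the preemptive stacker crane problem, with $n$ the number of points plus the number of pairs or objects.
\end{corollary}

We have not optimized $k_0$. Our instances are not Euclidean, and we do not decide whether \OTSP has a PTAS in Euclidean space of fixed dimension. Our reduction also does not apply to capacitated vehicle routing.

\head{Technical Issues.}
As a first attempt, one might lay out an NP-hard instance of size $N$ in a $\kappa$-dimensional grid. Each constraint becomes a gadget of unit size, and gadgets are joined by wires of length about $S=N^{1/\kappa}$. Even if a constant fraction of the constraints must be violated, the loss is about $N$, while the wires cost about $NS$. The gap is only $1/S$.

One might then repeat the layout at many distance scales, hoping that the gaps add up. This meets two difficulties.
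\begin{compactitem}
\item If each scale pays for its own wires, then the total cost grows as fast as the total loss, and the gap remains $1/S$.
\item To matter as much as the small scales, a gadget at a large scale must be traversed by many parallel walks. These walks could split evenly between the alternatives, and so solve only the linear relaxation of the instance.
\end{compactitem}

\head{Our Insight: Sharing Wires between Scales.}
We resolve these difficulties with three ingredients.
\begin{compactitem}
\item[1.] \textbf{Cancellation.} Each segment of a wire is a copy of the whole construction at the next smaller scale. A signal is a unit of flow that is added to or removed from a wire. A segment at the smallest scale carries the signed sum of the signals of all $D$ scales. Hence, the cost of the wires grows like $\sqrt D$, while the cost of the gadgets grows like $D$.
\item[2.] \textbf{A Martingale Certificate.} We must show that the losses of a negative instance do not cancel as well. We add up one potential function per scale. The slopes of these functions form a martingale, so their sum stays Lipschitz while certifying a loss at every scale.
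\item[3.] \textbf{Crossing Grids.} A gadget is built from square grids of points. One family of walks can cover a grid by its rows, and another family can cover it by its columns. Every row walk meets every column walk, and we show that this makes any mixture of the two expensive, however many walks there are. The order on the terminals is what keeps the two families distinct.
\end{compactitem}

\head{Sources of Our Techniques.}
The recursive metric is modeled on the Laakso graphs~\cite{Laa02,LP01}, and martingale arguments on such graphs are familiar from embedding theory~\cite{MN13}. Placing a hard instance at every level of a recursion was used for group Steiner tree~\cite{HK03}. Wiring through a grid is standard in geometric lower bounds~\cite{dB20}, and reductions of subexponential size were used to match QPTAS's for games~\cite{AIM14}. Lemma~\ref{lem:cross} uses the Vitali covering argument. Theorem~\ref{thm:upper} follows Talwar~\cite{Tal04}, with portals treated as separate nodes as in~\cite{CJJ17}.

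\head{Paper Organization.}
Section~\ref{sec:prelim} collects the tools and derives Theorem~\ref{thm:lower} from a gap reduction. Section~\ref{sec:instance} builds the instance and bounds its doubling dimension. Section~\ref{sec:site} analyzes one gadget, and Section~\ref{sec:levels} combines the scales. Section~\ref{sec:dp} gives the dynamic program, and can be read independently of Sections~\ref{sec:instance} to~\ref{sec:levels}.

\section{Preliminaries}
\label{sec:prelim}

Let $(X,d)$ be a finite metric space, and let $B(x,\rho)$ denote the closed ball of radius $\rho$ around $x$. The \emph{doubling dimension} is at most $k$ if every ball is covered by $2^k$ balls of half its radius~\cite{GKL03}. We assume $k\ge1$. A \emph{$\rho$-net} of a set is a maximal subset with pairwise distances greater than $\rho$. A $\rho$-net of a set of diameter $\Delta\ge\rho$ has $(2\Delta/\rho)^{O(k)}$ points. We write $[a]:=\{1,\dots,a\}$.

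\head{Problem Definition.}
An instance consists of $(X,d)$ and terminals $o_1,\dots,o_m\in X$. We put $o_{m+1}:=o_1$ and $n:=|X|+m$. A \emph{tour} consists of $m$ walks called \emph{legs}, where the $i$-th leg goes from $o_i$ to $o_{i+1}$. In \OTSP, the legs must together visit all of $X$, and the cost is their total length. In \PCO, every point has a penalty in $[0,\infty]$, and the cost is the total length plus the penalties of the unvisited points. We write \OPT for the minimum cost.

\head{Simplifying Assumption.}
We allow a point to occur several times among the terminals. This loses nothing. Replace the $i$-th repetition of $v$ by a new point $(v,i)$, identify $v$ with $(v,0)$, and use the distance $d(v,v')+\eta|i-i'|$ for a tiny $\eta>0$. The new space lies in $X\times\mathbb R$, so its doubling dimension is $O(k)$, and \OPT changes by $O(\eta n^2)$. Once the terminals are distinct, a tour can be shortcut to a Hamiltonian cycle that respects their order.

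\head{Tools.}
ETH~\cite{IP01} implies that 3SAT on $v$ variables cannot be solved in time $2^{o(v)}$. An instance of three-dimensional matching (3DM) consists of disjoint sets $U_1,U_2,U_3$ of size $\nu$ and a set $\mathcal T\subseteq U_1\times U_2\times U_3$ of triples. A \emph{matching} is a set of disjoint triples.

\begin{fact}[Gap 3DM~\cite{Kan91,Pet94}]
\label{fact:3dm}
There are constants $b$ and $\gamma>0$, and a polynomial-time reduction from 3SAT to 3DM instances in which every element lies in at least one and at most $b$ triples, such that the following holds. A satisfiable formula gives a \emph{positive} instance, which has a matching of size $\nu$. An unsatisfiable formula gives a \emph{negative} instance, in which every matching has size at most $(1-\gamma)\nu$.
\end{fact}

We put $N:=3|\mathcal T|$, so that $3\nu\le N\le3b\nu$. The notation $O(\cdot)$ and $\Omega(\cdot)$ hides absolute constants only, and these include $b$ and $\gamma$.

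\begin{fact}[Routing on a Grid~\cite{ACG94}]
\label{fact:route}
Put one pebble on each vertex of the grid $[a]^\kappa$. In one step, we may swap the pebbles along the edges of any matching. Every permutation of the pebbles can be realized in $(2\kappa-1)a$ steps, and the steps can be computed in polynomial time.
\end{fact}

This follows from two bounds in~\cite{ACG94} on the number $\mathrm{rt}$ of steps needed: a path on $a$ vertices has $\mathrm{rt}\le a$, and Cartesian products satisfy $\mathrm{rt}(G\times G')\le2\,\mathrm{rt}(G)+\mathrm{rt}(G')$.

\subsection{Overview}

Sections~\ref{sec:instance} to~\ref{sec:levels} prove the following.

\begin{theorem}[Gap Reduction]
\label{thm:gap}
There are absolute constants $\eps_0>0$ and $C_1$ with the following property. Fix an integer $\kappa\ge1$, and let $N$ be large enough in terms of $\kappa$. From an instance as in Fact~\ref{fact:3dm}, we can compute in time $2^{N^{5/\kappa}}$ a number $Z$ and an \OTSP instance with $n\le2^{N^{5/\kappa}}$ and doubling dimension at most $C_1\kappa$, such that
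\begin{compactitem}
\item if the 3DM instance is positive, then $\OPT\le Z$;
\item if it is negative, then $\OPT>(1+2\eps_0)Z$.
\end{compactitem}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A 3SAT formula on $v$ variables has $O(v^3)$ distinct clauses, so Fact~\ref{fact:3dm} gives $N\le v^{C_0}$ for an absolute constant $C_0\ge1$. Put $\alpha:=1/(20C_0C_1)$ and $k_0:=1/\alpha$. For $k\ge k_0$, take $\kappa:=\lfloor k/C_1\rfloor\ge k/(2C_1)$. A $(1+\eps_0)$-approximation distinguishes the two cases of Theorem~\ref{thm:gap}. Since $\alpha k\ge1$, the reduction and the algorithm together take time
\[
2^{O(N^{5\alpha k/\kappa})}\le2^{O(N^{10\alpha C_1})}\le2^{O(\sqrt v)},
\]
which contradicts ETH.
\end{proof}

The same argument shows that a PTAS in every fixed doubling dimension would solve 3SAT in time $2^{O(v^\delta)}$ for every $\delta>0$.

\section{The Recursive Instance}
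\label{sec:instance}

\head{Parameters.}
We set
\[
a:=\lceil N^{1/\kappa}\rceil,\qquad S:=2\kappa a,\qquad T:=S^2,\qquad D:=T^2,\qquad R:=aD^2,\qquad P:=3TR.
\]
The construction has $D$ levels. Put $L_0:=6$, and for $j\in[D]$ put
\[
L_j:=(P+2a)L_{j-1},\qquad \ell_j:=L_{j-1}/6,\qquad c_j:=N^{j-1},\qquad \delta_j:=2\ell_j/c_j .
\]
We drop the subscript of $\ell_j,c_j,\delta_j$ when the level is clear. Note that $\ell=c\delta/2$.

\head{Wires.}
There are $N$ \emph{wires}, one for each pair $(\theta,e)$ with $\theta\in\mathcal T$ and $e\in\{1,2,3\}$. The index $e$ is read modulo $3$. Every wire runs through the \emph{times} $0,1,\dots,P$, and the $P$ steps between these times are divided into $R$ \emph{stages} of $3T$ steps. Counting from the start of a stage, we single out the times
\[
\tau_1:=T,\qquad\tau_2:=T+S,\qquad\tau_3:=T+2S .
\]
Observe that $\tau_3+1\le2T$. The wires \emph{of} an element $u\in U_e$ are $(\theta,e)$ and $(\theta,e+1)$, over the triples $\theta$ that contain $u$. There are at most $2b$ of them.

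\begin{lemma}[Placing the Wires]
\label{lem:place}
Each wire $w$ can be given a position $p(w,i)\in[a]^\kappa$ at each time $i$ such that:
\begin{compactitem}
\item[(i)] at each time, the positions are distinct;
\item[(ii)] in one step, a position changes by at most $1$ in the $\ell_\infty$ norm;
\item[(iii)] in each stage, the wires of any $u\in U_e$ stay fixed from time $\tau_e$ to time $\tau_e+1$, and are then within distance $2b$ of each other.
\end{compactitem}
\end{lemma}

\begin{proof}
Different elements of $U_e$ have disjoint sets of wires. At times $\tau_e$ and $\tau_e+1$, put the wires of each element on consecutive vertices of a Hamiltonian path of $[a]^\kappa$. This is possible because $a^\kappa\ge N$. At least $S-1\ge(2\kappa-1)a$ steps separate consecutive prescribed arrangements, so Fact~\ref{fact:route} applies.
\end{proof}

A \emph{junction} is a pair $(w,i)$ of a wire and a time. We identify it with the point $(p(w,i),i)\in\mathbb Z^{\kappa+1}$, and write $\|\cdot\|$ for the $\ell_\infty$ norm. Distinct junctions are distinct points, and consecutive junctions of a wire are at distance $1$.

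\begin{definition}[Site]
\label{def:site}
Fix a level $j$, a stage and an element $u\in U_e$. The \emph{site} $\sigma$ of $u$ consists of two vertices $\sigma^-,\sigma^+$ and of one \emph{grid} for each triple $\theta$ containing $u$. A grid is a $c\times c$ grid graph with edges of length $\delta$. The \emph{tail} of the grid of $\theta$ is the junction of wire $(\theta,e)$ at time $\tau_e$. Its \emph{head} is the junction of wire $(\theta,e+1)$ at time $\tau_e+1$. Edges of length $\ell+\delta/2$ join
\begin{compactitem}
\item the tail to each vertex of the left column, and the head to each vertex of the right column;
\item $\sigma^-$ to each vertex of the bottom row, and $\sigma^+$ to each vertex of the top row.
\end{compactitem}
\end{definition}

In each stage, there are $3\nu$ sites and $N$ grids, and every wire has exactly one tail and one head. The three grids of a triple join its three wires in a cycle. Each junction is attached to at most one grid.

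\begin{definition}[Block]
\label{def:block}
A \emph{block} is a weighted graph with two ends, its \emph{entrance} and its \emph{exit}. A level-$0$ block is a single edge of length $L_0$. For $j\ge1$, a level-$j$ block consists of its two ends, a vertex for every junction, and the following parts.
\begin{compactitem}
\item[1.] \textbf{Sub-blocks.} For every wire $w$ and $0\le i<P$, a level-$(j-1)$ block with entrance $(w,i)$ and exit $(w,i+1)$.
\item[2.] \textbf{Feeders.} For every wire $w$, edges of length $aL_{j-1}$ from the entrance to $(w,0)$ and from $(w,P)$ to the exit.
\item[3.] \textbf{Cross edges.} For every two junctions $z,z'$, an edge of length $L_{j-1}\|z-z'\|$.
\item[4.] \textbf{Sites.} For every stage and every element, the level-$j$ site of Definition~\ref{def:site}.
\end{compactitem}
\end{definition}

Let $G$ be a level-$D$ block, with entrance $s$ and exit $t$. Our metric space is the vertex set of $G$ with the shortest path distance $d$. Junctions and sites inherit the level of the block that defines them.

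\head{Nodes, Links and Passes.}
A \emph{node} is a vertex that lies in no grid. A \emph{link} is an edge between two nodes, that is, a level-$0$ block, a feeder or a cross edge. A walk between nodes splits into traversals of links and \emph{passes}. A pass leaves a node, moves inside one grid, and arrives at a node. If it makes $v$ visits to grid vertices, then its length is $2\ell+\delta v$.

We give each node a \emph{height} $h$, starting from $h(s)=0$. In a level-$j$ block whose entrance has height $h_0$, the junction $(w,i)$ has height $h_0+(a+i)L_{j-1}$, and the exit has height $h_0+L_j$. In a site, all tails have the same height, and the heads are $6\ell$ higher. We place $\sigma^-$ and $\sigma^+$ at height $3\ell$ above the tails.

Along a link, the height changes by at most the length. A pass between a tail and a head has length at least $4\ell$. Any other pass has length at least $2\ell$ and changes the height by at most $3\ell$. Hence, for all nodes $z,z'$,
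\begin{equation}
\label{eq:height}
d(z,z')\ge|h(z)-h(z')|/2 .
\end{equation}

\head{The Unit of Cost.}
There are $(NP)^{D-j}$ blocks of level $j$. Define
\[
W_j:=(NP)^{D-j}N^jL_j,\qquad W:=W_D=N^DL_D .
\]
Since $W_{j-1}/W_j=P/(P+2a)$ and $P\ge4aD$, we have $W/2\le W_j\le W$ for all $j$. We shall use the following identity, whose left side is the sum of $c\ell$ over all level-$j$ grids:
\begin{equation}
\label{eq:level}
(NP)^{D-j}\cdot RN\cdot c_j\ell_j=\frac{W_{j-1}}{18T}.
\end{equation}

\head{The Terminal Sequence.}
Let $\Gamma$ consist of all level-$0$ blocks, all feeders, and for each site $\sigma$ a shortest pass from one of its tails to $\sigma^-$. It is connected and contains all junctions. The level-$0$ blocks have total length $W_0$. The level-$j$ feeders and passes in $\Gamma$ have total length $O(W_{j-1}/N^{j-1})$. So $\Gamma$ has length $O(W)$. Fix a closed walk from $s$ that traverses every edge of $\Gamma$ twice, and order the sites by the first time it reaches $\sigma^-$. Put
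\[
\beta:=\frac{N-3\nu}{3TN},\qquad Y:=\lfloor D\beta\rfloor+1,\qquad M:=N^DY .
\]
The sequence begins with $M+1$ terminals $s,t,s,t,\dots$ that alternate. Then, for each site $\sigma$ in order, it has $c+1$ alternating terminals $\sigma^-,\sigma^+,\sigma^-,\dots$. Hence, a tour has $M$ legs between $s$ and $t$, which we call \emph{red}. For each site, it has $c$ legs between $\sigma^-$ and $\sigma^+$, which we call the \emph{blue} legs of that site.

\head{Size.}
The graph, the terminal sequence and the time to compute them are all bounded by $(NP)^{O(D)}$. Since $D=O(\kappa^4N^{4/\kappa})$, this is at most $2^{N^{5/\kappa}}$ for large $N$.

\begin{lemma}[Doubling Dimension]
\label{lem:doubling}
The metric of $G$ has doubling dimension $O(\kappa)$.
\end{lemma}

\begin{proof}
We begin with three observations.
\begin{compactitem}
\item[(a)] Every vertex of a level-$j$ site is within distance $7\ell_j\le2L_{j-1}$ of each of its tails. By induction, every vertex of a level-$j$ block is within distance $L_j$ of its entrance.
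\item[(b)] If two vertices of a grid are at distance $\rho$ inside the grid, then $\rho\le4\ell$. Leaving the grid and returning costs at least $2\ell$, so their distance in $G$ lies in $[\rho/2,\rho]$. Hence, the vertices of a site form a space of doubling dimension $O(1)$. In particular, a level-$j$ site splits into $O(1)$ sets of diameter at most $L_{j-1}/100$.
\item[(c)] A level-$j$ block splits into $O(1)$ sets of diameter at most $L_j/100$. This is trivial for $j=0$. For $j\ge1$, fix one wire. By (a) and the cross edges, every vertex is within $(a+2)L_{j-1}$ of a junction of this wire. Consecutive junctions are within $L_{j-1}$, and $P$ is much larger than $a$.
\end{compactitem}

We cover a ball $\mathcal B$ of radius $r$ by $2^{O(\kappa)}$ sets of diameter at most $r/2$. If $r\ge L_D/10$, then (c) suffices. Otherwise, let $j\ge0$ be the smallest level with $r<L_j/10$.

\head{The ball meets few pieces.}
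Let $J$ consist of $s$, $t$ and the junctions of levels greater than $j$. The other vertices are partitioned into \emph{pieces}: the level-$j$ blocks without their ends, and the sites of levels greater than $j$. No edge joins two pieces. A path between distinct vertices of $J$ must traverse a level-$j$ block from end to end, make a pass of level greater than $j$, or use a link of length at least $L_j$. By~\eqref{eq:height}, its length is at least $L_j/3$. So $\mathcal B$ contains at most one vertex of $J$. A vertex of $J$ is adjacent to at most two level-$j$ blocks and one site, and therefore $\mathcal B$ meets $O(1)$ pieces.

Sites are handled by (b). It remains to cover the part of $\mathcal B$ inside one level-$j$ block $Q$, without its ends. Here $j\ge1$, and $r\ge L/10$, where $L:=L_{j-1}$.

\head{Distances between junctions.}
For junctions $z,z'$ of $Q$, we claim that
\[
\Omega(L\|z-z'\|)\le d(z,z')\le L\|z-z'\| .
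\]
The upper bound comes from the cross edge. The difference in time is $O(d(z,z')/L)$ by~\eqref{eq:height}. For the difference in position, consider a shortest path. If it uses a feeder of $Q$, then its length is at least $aL$, and positions differ by at most $a$. Otherwise, cut it at the junctions of $Q$. Each part is one of the following:
\begin{compactitem}
\item a cross edge, whose length is $L$ times the displacement;
\item a traversal of a sub-block, with length at least $L/2$ and displacement $1$;
\item a traversal of a site, with length at least $L/3$ and displacement at most $2b$.
\end{compactitem}
The claim follows.

\head{Covering.}
Give each vertex of $Q$, other than its ends, a \emph{home}. A junction of $Q$ is its own home. For any other vertex, take the entrance of its sub-block or a fixed tail of its site. By (a), a vertex is within $2L$ of its home. By the claim, the homes of the vertices in $\mathcal B$ lie in a cube of side $O(r/L)$ in $\mathbb Z^{\kappa+1}$.

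If $r\ge20L$, cut this cube into $2^{O(\kappa)}$ cubes of side at most $r/(4L)$. Vertices whose homes share a small cube are within $r/4+4L\le r/2$ of each other. If $r<20L$, there are only $2^{O(\kappa)}$ homes. Each serves itself, at most one sub-block and at most one site. By (b) and (c), these split into $O(1)$ sets of diameter at most $L/100\le r/2$.
\end{proof}

\section{Every Site Makes a Choice}
\label{sec:site}

We prove the lower bound for a slightly more general object than a tour.

\begin{definition}[Cover]
A \emph{cover} is a family of walks in $G$, each between two nodes, that together visit every vertex. It must include $M$ \emph{red} walks from $s$ to $t$ and, for every site $\sigma$, $c$ \emph{blue} walks of $\sigma$ from $\sigma^-$ to $\sigma^+$. It may contain other walks as well.
\end{definition}

A tour gives a cover of the same length: expand its steps into shortest paths, and reverse legs where necessary. Fix a cover. For each grid vertex, call one visit to it \emph{counted}, and call all other visits to it \emph{repeats}.

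\head{Potentials and Waste.}
Each walk uses a potential on the nodes. A red walk uses $h/2$. A blue walk of $\sigma$ uses the function that is $-3\ell/2$ at $\sigma^-$, is $3\ell/2$ at $\sigma^+$, and is zero elsewhere. Any other walk uses zero.

The \emph{waste} of a link traversal is its length minus the increase in potential. The waste of a pass is its length, minus the increase in potential, minus $\delta/2$ for each counted visit. Let $q_\sigma$ be the number of grids in site $\sigma$. The potentials telescope, and each grid has $c^2$ counted visits, worth $c\ell$ in total. So the length of the cover is $B+\waste$, where $\waste$ is the total waste and
\begin{equation}
\label{eq:base}
B:=\frac{ML_D}2+\sum_{\text{sites }\sigma}(3+q_\sigma)\,c\ell .
\end{equation}
The number $B$ does not depend on the cover. We have $ML_D=YW\le(T/3+1)W$. In each stage, $\sum_\sigma(3+q_\sigma)=9\nu+N\le4N$. With~\eqref{eq:level} and $D=T^2$, this gives
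\begin{equation}
\label{eq:Bbound}
B\le TW .
\end{equation}

No link is incident to $\sigma^-$ or $\sigma^+$. Hence, \emph{the waste of a link traversal is at least half its length}.

A pass is \emph{good} if it belongs to a red walk and goes from the tail to the head, or if it belongs to a blue walk of the same site and goes from $\sigma^-$ to $\sigma^+$. Any other pass is \emph{bad}. Consider a pass with $v$ visits, of which $v'$ are counted. A good pass has $v\ge c$ and gains potential $3\ell$. A bad pass gains at most $3\ell/2$. Using $\ell=c\delta/2$, we obtain
\begin{equation}
\label{eq:pass}
\text{waste of a good pass}=\tfrac\delta2\big((v-c)+(v-v')\big),\qquad
\text{waste of a bad pass}\ge\tfrac\delta2\big(\tfrac c2+v\big).
\end{equation}
In particular, every term of $\waste$ is non-negative.

A row walk and a column walk must meet. However, many pairs could meet at a single vertex, so this alone does not force many repeats. The next lemma shows that bringing the walks together also costs repeats.

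\begin{lemma}[Crossing Lemma]
\label{lem:cross}
In a $c\times c$ grid, consider $r\le2c$ walks from the left column to the right column, and $y\le2c$ walks from the bottom row to the top row. Suppose that at most one visit to each vertex is counted, and that these walks make $\rho$ other visits. Then $ry\le144\rho$.
\end{lemma}

\begin{proof}
An \emph{interval} is a sequence of consecutive visits of one walk, and its length is the number of these visits. It is \emph{heavy} if at least half of them are repeats. On each walk, repeatedly select a longest heavy interval that is disjoint from those already selected. The selected intervals have total length at most $2\rho$. Every heavy interval meets a selected interval that is at least as long.

Take one walk from each family. By planarity they share a vertex $z$, and we fix a visit to $z$ on each. One of the two visits is a repeat, and so it lies in a heavy interval. Let $I$ be a longest heavy interval that contains one of the two visits. Charge the pair of walks to a selected interval $I'$ that meets $I$ and is at least as long.

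It suffices to show that a selected interval $I'$ of length $\lambda$ is charged at most $72\lambda$ times. Each charge involves a different walk of the opposite family. If $\lambda\ge c$, there are at most $2c\le2\lambda$ such walks.

Suppose that $\lambda<c$, and consider a charging walk of the opposite family. It has at least $c$ visits, so its visit to $z$ lies in an interval of length $\lambda+1$. By the choice of $I$, this interval is not heavy, and therefore it contains more than $\lambda/2$ counted visits. These are within distance $\lambda$ of $z$, and $z$ is within distance $2\lambda-2$ of the first vertex of $I'$. So they lie in a square with at most $36\lambda^2$ vertices that depends only on $I'$. Counted visits occupy distinct vertices, and hence there are at most $72\lambda$ charging walks.
\end{proof}

Let $r_g$ be the number of good red passes of a grid $g$. Let $\waste(\sigma)$ be the total waste of the passes in site $\sigma$.

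\begin{lemma}[Site Lemma]
\label{lem:site}
A site $\sigma$ has at most $2\,\waste(\sigma)/\ell$ bad passes. Moreover, its grids can be given values $x_g\in\{0,1\}$, with exactly one zero, such that
\[
\sum_{g\text{ in }\sigma}\ell\,|r_g-cx_g|=O(\waste(\sigma)).
\]
\end{lemma}

\begin{proof}
Put $\omega:=\waste(\sigma)/\ell$, so that $\waste(\sigma)=\frac\delta2\cdot c\omega$. By~\eqref{eq:pass}, there are at most $2\omega$ bad passes. Let $y_g$ be the number of good blue passes of $g$. We derive three estimates.
\begin{compactitem}
\item All $c^2$ vertices of $g$ are visited. By~\eqref{eq:pass}, the number of visits is at most $c(r_g+y_g)+c\omega$. So $r_g+y_g\ge c-\omega$.
\item The good passes of $g$ make at least $c(r_g+y_g)$ visits. At most $c^2$ are counted, and by~\eqref{eq:pass} at most $c\omega$ are repeats. So $r_g+y_g\le c+\omega$.
\item The blue walks of $\sigma$ gain potential $3\ell c$ in total, all of it in passes of $\sigma$. A good pass gains $3\ell$, and a bad pass changes the potential by at most $3\ell$. So $|\sum_gy_g-c|\le2\omega$.
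\end{compactitem}

If $\omega>c/4$, then $r_g\le5\omega$ and $c\le4\omega$, and any choice of the zero works.

Otherwise, $r_g,y_g\le2c$, and Lemma~\ref{lem:cross} gives $r_gy_g\le144c\omega$ for each $g$. Since $\sum_gy_g\ge c/2$, some grid $g^*$ has $y_{g^*}\ge c/(2b)$. Hence $r_{g^*}=O(\omega)$, and then $y_{g^*}\ge c-O(\omega)$. Every other grid $g$ therefore has $y_g=O(\omega)$ and $|r_g-c|=O(\omega)$. We put the zero at $g^*$.
\end{proof}

\section{Combining the Levels}
\label{sec:levels}

A \emph{random descent} starts at $G$ and repeatedly moves to a uniformly random one of the $NP$ sub-blocks of the current block. At each level, it is at a uniformly random block of that level.

\subsection{Positive Instances}

\begin{lemma}[The Signals Cancel]
\label{lem:yes}
If the 3DM instance is positive, then $\OPT\le B+O(T^{3/4}W)$.
\end{lemma}

\begin{proof}
Fix a matching of size $\nu$. In every site, exactly one grid belongs to a matched triple. We send the $c$ blue legs along the columns of this grid. Through each of the other grids, we send $c$ units of red flow from tail to head, one unit along each row. These passes visit every grid vertex exactly once, and they have no waste.

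\head{Completing the Red Flow.}
We define a signal $\xi\in\{-1,0,1\}$ on every step of every wire. In each stage, and for each unmatched triple $\theta$, let $\xi$ be
\begin{compactitem}
\item $-1$ on wire $(\theta,1)$ between times $\tau_1$ and $\tau_3+1$;
\item $+1$ on wire $(\theta,2)$ between times $\tau_1+1$ and $\tau_2$;
\item $+1$ on wire $(\theta,3)$ between times $\tau_2+1$ and $\tau_3$.
\end{compactitem}
Everywhere else, $\xi=0$. Thus, $\xi$ drops by one at the tail of each grid that carries red flow, and rises by one at its head.

Each block gets an integer \emph{load}. The load of $G$ is $Y$, and the load of a sub-block is the load of its parent plus the signal on its step. A level-$j$ block with load $A$ carries $N^jA$ units from its entrance to its exit. For $j\ge1$, it puts $N^{j-1}A$ units on each feeder. Loads may be negative, in which case the flow runs backwards. Since $c_j=N^{j-1}$, flow is conserved at every junction. We obtain an integral flow of value $M$ from $s$ to $t$.

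\head{Cost of the Flow.}
The potential $h/2$ telescopes over this flow. So the red flow and the blue legs together have length at most $B+\frac32\Lambda$, where $\Lambda$ is the length of the flow on links.

In each stage, the signals of an unmatched triple sum to $-3$, and there are $N/3-\nu$ unmatched triples. Also, $\xi$ vanishes outside $2S+1$ of the $3T$ steps of a stage. For a uniformly random step of a uniformly random wire, we therefore have
\[
\E[\xi]=-\beta,\qquad\E[\xi^2]\le S/T .
\]
Along a random descent, the load $A_0$ at level $0$ equals $Y$ plus $D$ independent copies of $\xi$. Since $|Y-D\beta|\le1$,
\[
\E|A_0|\le1+\sqrt{DS/T}=1+T^{3/4}.
\]
The level-$0$ blocks contribute $W_0\,\E|A_0|=O(T^{3/4}W)$ to $\Lambda$. Every load has absolute value at most $Y+D\le2D$. So the level-$j$ feeders contribute at most $(2a/P)\,W_{j-1}\cdot2D$, and all feeders together contribute at most $4aD^2W/P\le W$. Cross edges carry no flow.

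\head{Forming a Tour.}
Decompose the flow into $M$ walks from $s$ to $t$ and some closed walks, each of which contains a junction. Use the $M$ walks, in alternating directions, as the red legs, and return to $s$ if they end at $t$. Then follow the closed walk around $\Gamma$. On first reaching $\sigma^-$, traverse the blue legs of $\sigma$, and return to $\sigma^-$ if necessary. Splice in each closed walk of the flow at one of its junctions. This tour respects the terminal sequence and visits every vertex. The walk around $\Gamma$ and the return trips add $O(W)$ to the length.
\end{proof}

\subsection{Negative Instances}

\begin{lemma}[The Losses Add Up]
\label{lem:no}
If the 3DM instance is negative, then every cover has length at least $B+\Omega(TW)$.
\end{lemma}

\begin{proof}
Fix a cover, and take the values $x_g$ from Lemma~\ref{lem:site}. In a given stage of a given block, define the \emph{imbalance} of a wire $w$ as
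\[
\eta(w):=x_{g}-x_{g'}\in\{-1,0,1\},
\]
where $g$ is the grid whose head is on $w$, and $g'$ is the grid whose tail is on $w$.

\head{Part I: Many Wires Are Unbalanced.}
A stage has $3\nu$ grids of value zero, one for each element. The triples whose three grids all have value zero form a matching, so they account for at most $3(1-\gamma)\nu$ zeros. The remaining zeros lie in triples whose grids take both values. Such a triple has at most two zeros, and exactly two of its wires are unbalanced. Hence, in every stage,
\begin{equation}
\label{eq:unbalanced}
\sum_w\eta(w)^2\ge3\gamma\nu\ge\gamma N/b .
\end{equation}

\head{Part II: The Test Function.}
We define a function $f$ on the nodes from the top down, starting with $f(s)=f(t)=0$. Let $Q$ be a level-$j$ block whose ends already have values, and let $f_0$ be the value at its entrance. Its \emph{slope} $\lambda_Q$ is the increase of $f$ from entrance to exit, divided by $L_j$. We call $Q$ \emph{active} if $|\lambda_Q|\le1$.

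Suppose that $j\ge1$. If time $i$ is $i'$ steps into its stage, put
\[
\chi(i):=\min\{i'/T,\ 1,\ 3-i'/T\}.
\]
This function vanishes at both ends of each stage, and equals $1$ at every tail and head. For the junctions of $Q$, define
\[
f(w,i):=f_0+\lambda_Q(a+i)L_{j-1}+
\begin{cases}
\ell_j\,\eta(w)\chi(i)&\text{if $Q$ is active,}\\
0&\text{otherwise,}
\end{cases}
\]
where $\eta$ refers to the stage containing $i$. The nodes $\sigma^-$ and $\sigma^+$ of a site get the value of one of its tails.

The sub-blocks of an inactive block inherit its slope. The slope of a sub-block of an active block $Q$ differs from $\lambda_Q$ by at most $1/(6T)$, and these differences sum to zero along each wire. This has two consequences. First, all slopes have absolute value at most $2$. Second, along a random descent, the slopes form a martingale that starts at $0$ and has increments at most $1/(6T)$. For a uniformly random block $Q$ of any given level, it follows that
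\begin{equation}
\label{eq:martingale}
\E[\lambda_Q]=0,\qquad\E[\lambda_Q^2]\le\frac D{36T^2}=\frac1{36}.
\end{equation}
In particular, at least half of the blocks of each level are active.

\head{Part III: Bounding the Waste from Below.}
Along a level-$0$ block or a feeder, $f$ changes by at most twice the length. Along a level-$j$ cross edge between $z$ and $z'$, it changes by at most $2L_{j-1}\|z-z'\|+2\ell_j$, which is at most three times the length. Along a level-$j$ pass, it changes by at most $2L_{j-1}+2\ell_j=14\ell_j$.

Let $\Delta_g$ be the value of $f$ at the head of $g$ minus its value at the tail. Along each red walk, the changes of $f$ sum to $f(t)-f(s)=0$. Over all red walks, the good passes contribute $\sum_gr_g\Delta_g$. The links contribute $O(\waste)$ in absolute value, because the waste of a link traversal is at least half its length. So do the bad passes, by Lemma~\ref{lem:site}. Hence $|\sum_gr_g\Delta_g|=O(\waste)$. Since $|\Delta_g|\le14\ell$, the second part of Lemma~\ref{lem:site} gives
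\begin{equation}
\label{eq:upper}
\sum_gc\,x_g\Delta_g=O(\waste),
\end{equation}
where the sum is over the grids of all levels.

\head{Part IV: Evaluating the Sum.}
Consider one stage of a level-$j$ block $Q$. Exactly $N-3\nu$ of its grids have $x_g=1$. So the linear part of $f$ contributes $c_jL_{j-1}(N-3\nu)\lambda_Q$ to the sum in~\eqref{eq:upper}. The coefficient of $\lambda_Q$ is the same for all stages of all level-$j$ blocks. By~\eqref{eq:martingale}, these contributions cancel.

If $Q$ is active, the term $\ell_j\eta(w)\chi(i)$ contributes as well. It appears with a positive sign at the head on $w$ and with a negative sign at the tail on $w$. Its contribution to the stage is therefore $c_j\ell_j\sum_w\eta(w)^2$. By~\eqref{eq:unbalanced} and~\eqref{eq:level}, level $j$ contributes at least
\[
\frac12(NP)^{D-j}\cdot R\cdot\frac{\gamma N}b\,c_j\ell_j=\frac{\gamma W_{j-1}}{36bT}\ge\frac{\gamma W}{72bT}.
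\]
There are $D=T^2$ levels, so the sum in~\eqref{eq:upper} is at least $\gamma TW/(72b)$. Hence $\waste=\Omega(TW)$.
\end{proof}

\subsection{Completing the Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\zeta>0$ be an absolute rational constant such that Lemma~\ref{lem:no} gives $\OPT\ge B+2\zeta TW$ for negative instances. Put $Z:=B+\zeta TW$. For large $N$, Lemma~\ref{lem:yes} gives $\OPT\le Z$ for positive instances. By~\eqref{eq:Bbound}, we have $Z\le(1+\zeta)TW$. So a negative instance has $\OPT\ge\big(1+\frac\zeta{1+\zeta}\big)Z$, and we take $\eps_0:=\zeta/(3+3\zeta)$. The size and the doubling dimension were bounded in Section~\ref{sec:instance}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:others}]
\OTSP is the case of the multi-path TSP with the pairs $(o_i,o_{i+1})$.

For the stacker crane problem, create one object for each red or blue leg, with the ends of that leg as its source and destination. Give each vertex $v$ a twin at a tiny distance, and create an object that goes from $v$ to its twin. The doubling dimension remains $O(\kappa)$. In a positive instance, the vehicle follows the tour of Lemma~\ref{lem:yes}. On first reaching a vertex, it puts down whatever it holds, serves the twin, and returns. The extra length is negligible.

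Conversely, take any closed route of the vehicle, identify each twin with its vertex, and expand the route into a closed walk in $G$. It visits every vertex. The trajectories of the objects give the red and blue walks of a cover, and they use disjoint traversals because the vehicle holds one object at a time. In the multigraph of the remaining traversals, only nodes can have odd degree. So it decomposes into walks between nodes and closed walks. The whole route is connected, and hence the closed walks can be spliced into the other walks one by one. The result is a cover that is no longer than the route, and Lemma~\ref{lem:no} applies.
\end{proof}

\section{A QPTAS for \texorpdfstring{\PCO}{Prize Collecting Ordered TSP}: Dynamic Program}
\label{sec:dp}

We now prove Theorem~\ref{thm:upper}. It suffices to achieve ratio $1+O(\eps)$ for $\eps<1/2$. We may assume $n\ge1/\eps$, since otherwise brute force is fast enough. The obstacle to applying Talwar's method directly is that the dynamic program cannot remember which leg crosses which portal. We shall group the legs so that only polylogarithmically many groups are relevant to each cluster.

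\head{Rescaling the Instance.}
Fix an optimal tour with at most $n$ steps. Guess the largest distance $\Delta$ from $o_1$ to a point on it, so that $\Delta\le\OPT$. The case $\Delta=0$ is trivial. Discard all farther points and pay their penalties. Move each remaining point to a nearest point of an $(\eps\Delta/n)$-net, adding up the penalties. Translating a tour in either direction costs $O(\eps\Delta)$. After rescaling, all distances are greater than $1$ and at most $O(n^2)$.

\begin{fact}[Hierarchical Decomposition~\cite{Tal04,ABN06}; see also~\cite{CJJ17}]
\label{fact:decomp}
In polynomial time, we can sample nested partitions of $X$ into \emph{clusters} of heights $0,\dots,H$, where $H=O(\log n)$, with the following properties. The clusters of height $0$ are singletons, and the only cluster of height $H$ is $X$. A cluster of height $i$ has diameter at most $4^i$ and has $2^{O(k)}$ children. Any fixed set $A$ fails to lie in one cluster of height $i$ with probability at most $O(k)\cdot\Diam(A)/4^i$.
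\end{fact}

\head{Colors.}
For every integer $j$, fix a $2^j$-net of $X$. Consider leg $e$, and put $d_e:=d(o_e,o_{e+1})$. Note that $\sum_ed_e\le\OPT$. If $d_e>0$, choose $j$ with $2^j\le\eps d_e<2^{j+1}$, and let $p$ and $q$ be the points of the $2^j$-net nearest to $o_e$ and $o_{e+1}$. The \emph{color} of the leg is $(j,p,q)$.

Put $\rho_j:=4\cdot2^j/\eps^2$. Let $i$ be the smallest height with $4^i\ge k\rho_j/\eps$, or $i=H$ if there is none. The color is \emph{safe} if $B(p,\rho_j)$ lies in one cluster of height $i$, and we call this cluster its \emph{owner}. By Fact~\ref{fact:decomp}, a color is unsafe with probability $O(\eps)$. A leg is \emph{direct} if $d_e=0$ or its color is unsafe.

If a cluster of height $i$ owns $(j,p,q)$, then it contains the distinct net points $p$ and $q$, and $\eps^34^i/(16k)\le2^j\le4^i$. Hence, each cluster owns $(2k/\eps)^{O(k)}$ colors.

\head{Portals.}
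For each cluster of height $i$, fix an $(\eps4^i/(kH))$-net of it. A \emph{portal} is a pair consisting of a cluster and a point of its net. Each cluster has $(2kH/\eps)^{O(k)}$ portals. We identify a point with the portal of its singleton cluster. An \emph{arc} joins portals of two sibling clusters, or of a cluster and its parent, and its length is the distance between the two points.

\begin{definition}[Structured Solution]
A \emph{structured solution} consists of a set of \emph{used} portals, which includes all terminals, and a multiset of directed arcs between used portals. Each arc has a safe color or the extra color $0$. We require the following.
\begin{compactitem}
\item[1.] The arcs of color $0$ form a circulation.
\item[2.] The arcs of a safe color $(j,p,q)$ form a flow from $p$ to $q$ whose value is the number of legs of that color. They use only portals of proper descendants of its owner.
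\item[3.] Every connected component contains a terminal.
\end{compactitem}
Its cost is the length of the arcs plus the penalties of the points that are not used.
\end{definition}

\begin{lemma}[From a Structured Solution to a Tour]
\label{lem:convert}
A structured solution of cost $z$ gives a tour of cost at most $z+2\eps\,\OPT+\sum_{e\text{ direct}}d_e$.
\end{lemma}

\begin{proof}
Decompose the flow of each safe color $(j,p,q)$ into closed walks and one walk from $p$ to $q$ for each leg $e$ of that color. Extend this walk to $o_e$ and $o_{e+1}$, at cost at most $2\eps d_e$. Realize each direct leg as a single step. The resulting tour contains all terminals. Decompose color $0$ into closed walks too. By condition~3, all closed walks can be spliced into the tour one at a time. Then every used point is visited.
\end{proof}

\begin{lemma}[Structural Property]
\label{lem:struct}
There is a structured solution with $O(nH)$ arcs whose expected cost is at most $(1+O(\eps))\OPT$.
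\end{lemma}

\begin{proof}
We treat each leg $e$ of the optimal tour as follows.
\begin{compactitem}
\item If it is direct, close it by the step from $o_{e+1}$ to $o_e$, and give it color $0$.
\item If it has a safe color $(j,p,q)$ and length at most $d_e/\eps$, extend it to a walk from $p$ to $q$ of this color.
\item If it has a safe color $(j,p,q)$ and is longer, close it and give it color $0$. Add the walk $p,o_e,o_{e+1},q$ with color $(j,p,q)$.
\end{compactitem}
A walk of color $(j,p,q)$ stays in $B(p,\rho_j)$, and hence in the owner. Every walk contains a terminal. In the first case we add $d_e$, and this case has probability $O(\eps)$ when $d_e>0$. In the other two cases we add $O(\eps)$ times the length of the leg. So the expected increase is $O(\eps)\OPT$.

Next, consider a step from $u$ to $v\ne u$, and let $i$ be the largest height at which they lie in different clusters. Replace it by a path that climbs through the portals nearest to $u$ in its clusters of heights $0,\dots,i$, and descends through the corresponding portals for $v$. This adds $O(\eps4^i/(kH))$. By Fact~\ref{fact:decomp}, summed over $i$, the expected addition for a fixed step is $O(\eps)\,d(u,v)$.

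Which steps are present depends on the decomposition. However, they all come from a fixed family of total length $O(\OPT)$: the steps of the optimal tour, and at most four more steps for each leg. We bound the addition by summing over this whole family, which gives $O(\eps)\OPT$ in expectation. Finally, we declare the terminals and the ends of all arcs to be used.
\end{proof}

\head{Entries of DP.}
A partial solution for a cluster $C$ specifies the used portals and the arcs among the portals of $C$ and its descendants. Its cost includes the penalties of the unused points of $C$. We require that flow conservation holds at all portals of proper descendants, and that each component without a portal of $C$ contains a terminal. An entry for $C$ records:
\begin{compactitem}
\item which portals of $C$ are used, how they are partitioned into components, and which of these components contain a terminal;
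\item for each portal of $C$, its remaining imbalance in color $0$ and in each color owned by a proper ancestor of $C$.
\end{compactitem}
The value of an entry is the minimum cost of a partial solution with this record. All multiplicities and imbalances are restricted to absolute value $O(nH)$.

\head{Evaluating an Entry.}
Entries of singletons are immediate. For any other cluster $C$, enumerate one entry for each child, the used portals of $C$, and the multiplicity of each arc in each permitted color among the portals of $C$ and its children. These data determine whether the two requirements hold. They also determine the resulting record and cost, and we keep the cheapest choice for each record. At the root, we take the best entry in which all imbalances vanish and all components contain a terminal.

\begin{lemma}[Running Time]
The dynamic program runs in time $2^{(k\log n/\eps)^{O(k)}}$.
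\end{lemma}

\begin{proof}
The colors relevant to a cluster are color $0$ and those owned by it or by its ancestors. There are $H\cdot(2k/\eps)^{O(k)}$ of them. The cluster and its children have $(2kH/\eps)^{O(k)}$ portals in total. So each enumerated choice is described by $(2kH/\eps)^{O(k)}$ integers of $O(\log n)$ bits. There are $O(nH)$ clusters, and $H=O(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We try all values of $\Delta$ and return the best tour. The expected value of $\sum_{e\text{ direct}}d_e$ is $O(\eps)\OPT$. By Lemmas~\ref{lem:convert} and~\ref{lem:struct}, the right guess gives a tour of expected cost $(1+O(\eps))\OPT$. No tour costs less than \OPT, so Markov's inequality applied to the excess completes the proof.
\end{proof}

\end{document}
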